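\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gen}{\mathrm{gen}}

\begin{document}

\title[Light observation sets with caustics and glancing rays]{Boundary light observation sets in the presence of caustics and glancing rays}
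\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an open set $S$ of light sources in a Lorentzian manifold with reflecting timelike boundary is determined, up to conformal diffeomorphism, by the unlabelled family of its light observation sets in an open part of the boundary, provided that the observations separate the points of $\ol S$. This removes the convexity, tameness, and no conjugate points assumptions from a theorem of Hintz and Uhlmann. The observation region needs to be known only as a topological space. An example shows that separating the points of $S$ alone is not enough.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $(M,g)$ be a Lorentzian manifold with timelike boundary and interior $M^\circ$. Suppose that each point of an open set $S\subset M^\circ$ emits a flash of light, that light is reflected at $\pa M$, and that for each flash we record the points of an open set $\cU\subset\pa M$ at which it is seen. Hintz and Uhlmann \cite[Theorem~3.3]{HU} proved that the unlabelled collection of these records determines $S$ as a smooth conformal manifold, if different points of $\ol S$ give different records in a precompact part of $\cU$. Their theorem has three further hypotheses: $\pa M$ is null-convex; all light rays through $\ol S$ are tame, so that their reflections do not accumulate; and no point of $\cU$ is conjugate to a source. In this paper we remove all three.

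These hypotheses fail in very simple situations. A strictly convex obstacle violates null-convexity. Conjugate points occur on the boundary of the flat cylinder $\{(t,x)\colon |x|\leq 1\}$: by the mirror equation, a source $(0,x)$ with $|x|=1/3$ is conjugate, after one reflection, to the point $(8/3,-3x)$. In general, an observation set can have caustics and infinitely many sheets, and it need not depend continuously on the source.

We work with the following class of manifolds.

\begin{definition}
\label{DefAdm}
Let $n\geq 2$. A smooth $(n+1)$-dimensional Lorentzian manifold $(M,g)$, of signature $(-,+,\ldots,+)$ and with non-empty timelike boundary, is \emph{weakly admissible} if there is a smooth function $t\colon M\to\R$ with timelike differential such that $J^-(K)\cap\{t\geq a\}$ has compact closure for all compact $K\subset M$ and all $a\in\R$. Here time is oriented so that $t$ increases to the future, and $J^-(K)$ is the causal past of $K$.
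\end{definition}

The compactness condition holds when $t$ is proper, hence for the admissible manifolds of \cite{HU}. It also holds outside a static obstacle in Minkowski space. We leave out $n=1$, where the three hypotheses above are vacuous.

A \emph{broken null-geodesic} is a future-directed curve in $M$ made of finitely many compact null-geodesic segments. The segments may meet $\pa M$ only at their endpoints, and only transversally. Consecutive segments are joined at $\pa M$ by the reflection $V\mapsto V-2g(V,\nu)\nu$, where $\nu$ is the unit normal. The \emph{boundary light observation set} of $q\in M$ is
\[
  L(q):=\{p\in\cU\colon p=q\text{, or a broken null-geodesic runs from $q$ to $p$}\},
\]
and $\ol L(q)$ denotes its closure in $\cU$.

\begin{thm}
\label{ThmIntro}
For $j=1,2$, let $(M_j,g_j)$ be weakly admissible of dimension $n+1$, let $\cU_j\subset\pa M_j$ be open, and let $S_j\subset M_j^\circ$ be open and precompact in $M_j$. Assume that $q\mapsto\ol L_j(q)$ is injective on $\ol{S_j}$. If $\Phi\colon\cU_1\to\cU_2$ is a homeomorphism with
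\begin{equation}
\label{EqData}
  \{\Phi(L_1(q))\colon q\in S_1\}=\{L_2(q')\colon q'\in S_2\},
\end{equation}
then the map $\Psi\colon S_1\to S_2$ defined by $L_2(\Psi(q))=\Phi(L_1(q))$ is a smooth conformal diffeomorphism.
\end{thm}

Unlike in \cite{HU}, the map $\Phi$ is not assumed to be smooth; we prove that it is smooth wherever light from $S_1$ arrives. The full statement is Theorem~\ref{ThmR}, which has a weaker separation hypothesis, recovers the time orientation, and contains \cite[Theorem~3.3]{HU} for $n\geq 2$. Example~\ref{ExSharp} shows that injectivity on $S_j$, in place of $\ol{S_j}$, does not even determine the homeomorphism type of $S_j$.

The sets $L(q)$ in \eqref{EqData} consist of endpoints of transversally reflected rays, and need not be closed. In \cite{HU} one takes the closure of the light cone, which under the hypotheses made there does not change the observation set of an interior source. For a general boundary one may wish to take the closure, or to include the glancing and gliding rays of Melrose and Sj\"ostrand \cite{MS}. Theorem~\ref{ThmGen} gives uniqueness results for such data, with $\Phi$ smooth, when no null-geodesic has contact of infinite order with the boundary. We do not settle the problem for these enlarged data when contact of infinite order occurs. Theorem~\ref{ThmIntro} has no such restriction.

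The proof has four steps. First, the wave fronts define webs in $\cU_1$ and $\cU_2$ which are matched by $\Phi$, and this forces $\Phi$ to be smooth at most observed points (\S\ref{SsPhi}). Second, we lift the observation sets to the bundle of contact elements of the boundary, where caustics disappear. Sard's theorem shows that for generic sources the two lifts agree on an open dense set of tame contact elements (\S\ref{SsMatch}). Third, we take the closure of the resulting relation between sources. It may be multivalued, but only on a set too small to separate any open set, and hence it has a continuous branch (\S\ref{SsTop}). Finally, we show that this branch is conformal, extend it to the sources which send no tame ray to the observers, and identify it with $\Psi$ (\S\ref{SsConf}). The argument uses Baire category and, in contrast to \cite{HU}, is a uniqueness proof rather than a reconstruction procedure.

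Light observation sets were introduced by Kurylev, Lassas, and Uhlmann \cite{KLU}. They allow conjugate points, but observe in an open subset of a spacetime without boundary and use earliest arrivals, which in our setting need not reach $\cU$. Later work on manifolds with boundary by Hintz, Uhlmann, and Zhai \cite{HUZ} and by Enciso, Uhlmann, and Wrochna \cite{EUW} concerns Dirichlet-to-Neumann maps; the main theorems of both papers assume null-convexity and exclude conjugate points, in the relevant region and on the boundary respectively. Our lifted observation sets are pieces of skies in the sense of Penrose and Low. Reconstruction from complete skies is treated by Bautista, Ibort, and Lafuente \cite{BIL1,BIL2}. Larsson \cite{Lar} uses the directions of unreflected rays at the boundary as data, in the absence of conjugate points. Ray directions were recovered from travel times in obstacle scattering by Noakes and Stoyanov \cite{NS}.

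In \S\ref{SecGeo} we study broken null-geodesics at an arbitrary timelike boundary and introduce the class of small sets that we need. In \S\ref{SecR} we state and prove the main results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric preliminaries}
\label{SecGeo}

Let $(M,g)$ be weakly admissible and let $\cU\subset\pa M$ be open. As in \cite[Lemma~2.2]{HU}, we extend $g$ and $t$ to a slightly larger manifold $\wt M\supset M$ without boundary, keeping $dt$ timelike. All manifolds are second countable. When two weakly admissible manifolds occur, they have the same dimension, and we distinguish their objects by subscripts.

\subsection{Null-geodesics and skies}

Let $N\wt M$ be the bundle of null lines, which has dimension $2n$. Null-geodesics, parameterized by $t$, are the projections of the integral curves of a smooth vector field on $N\wt M$. As unparameterized curves they are preserved by conformal maps.

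Call an open set $O\subset\wt M$ \emph{small} if it is causally convex, globally hyperbolic, and contained in a convex normal neighborhood. Since $\wt M$ is strongly causal, small sets form a basis of its topology; see \cite{MiS}. The maximal null-geodesics in $O$ form a manifold $\cN(O)$ of dimension $2n-1$, which can be identified with the null lines over a Cauchy hypersurface. Two distinct elements of $\cN(O)$ have at most one common point. The \emph{sky}
\[
  X(q):=\{\gamma\in\cN(O)\colon q\in\gamma\},\qquad q\in O,
\]
is an embedded $(n-1)$-sphere depending smoothly on $q$. The set of pairs $(q,\gamma)$ with $q\in\gamma$ is identified with $NO$, and its projections to $O$ and to $\cN(O)$ are submersions.

Let $\Delta\subset\cN(O)$ be a sufficiently small $n$-dimensional disc meeting $X(q_0)$ transversally at one point. Its preimage in $NO$ is locally a section over a neighborhood of $q_0$. Thus for $q$ near $q_0$,
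\begin{equation}
\label{EqDisc}
  X(q)\cap\Delta=\{f_\Delta(q)\},
\end{equation}
where $f_\Delta$ is a submersion to $\Delta$ whose fibers are pieces of the geodesics belonging to $\Delta$. These maps will take the place of the observation times used as coordinates in \cite{KLU,HU}.

\begin{lemma}
\label{LemTri}
Let $O_j\subset\wt M_j$ be small, let $W\subset\cN(O_1)$ be open, and let $\kappa\colon W\to\cN(O_2)$ be a smooth open embedding. Near each of its points, the set
\[
  C:=\{(q,q')\in O_1\times O_2\colon\emptyset\neq\kappa(X(q)\cap W)\subset X(q')\}
\]
is contained in the graph of a diffeomorphism between open sets.
\end{lemma}

\begin{proof}
Let $(q_0,q_0')\in C$. Choose discs $\Delta_1,\Delta_2\subset W$ transversal to $X(q_0)$ at two different points. Since both skies have dimension $n-1$, the discs $\kappa\Delta_i$ are transversal to $X(q_0')$. After shrinking the discs, we obtain maps
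\[
  f=(f_{\Delta_1},f_{\Delta_2}),\qquad \tilde f=(\kappa^{-1}f_{\kappa\Delta_1},\kappa^{-1}f_{\kappa\Delta_2})
\]
from neighborhoods of $q_0$ and $q_0'$ to $\Delta_1\times\Delta_2\subset\R^{2n}$. They are immersions, because the differentials of their two components have different null lines as kernels. Near $(q_0,q_0')$ we have $f(q)=\tilde f(q')$ on $C$. For a generic linear map $\rho\colon\R^{2n}\to\R^{n+1}$, both $\rho f$ and $\rho\tilde f$ are local diffeomorphisms, and $q'=(\rho\tilde f)^{-1}\rho f(q)$.
\end{proof}

\subsection{Broken null-geodesics}

Let $\pi\colon P\to\pa M$ be the bundle of \emph{contact elements}, that is, of linear hyperplanes $\lambda\subset T_p\pa M$. It has dimension $2n-1$. A curve arriving at $p$ with null velocity $V$ has the contact element $V^\perp\cap T_p\pa M$. This is null if $V$ is tangent to $\pa M$, and spacelike otherwise. In this way the spacelike contact elements are diffeomorphic to the future outward null directions \cite[Lemma~2.5]{HU}.

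For spacelike $\lambda$, let $\gamma_\lambda$ be the union of all broken null-geodesics arriving with contact element $\lambda$. This is a curve, which we parameterize by $t$. We do not count its endpoint $\pi(\lambda)$ as a reflection point. For all other $\lambda$ put $\gamma_\lambda=\emptyset$. Define
\[
  \Lambda(q):=\{\lambda\in\pi^{-1}(\cU)\colon q\in\gamma_\lambda\},\quad q\in M,
  \qquad\text{so that}\quad L(q)=\pi(\Lambda(q)).
\]

By transversality, each compact part of $\gamma_\lambda$ persists and varies smoothly when $\lambda$ is perturbed. Following it amounts to composing reflections with flow maps between transversal hypersurfaces of $N\wt M$, and these are local diffeomorphisms. Hence, if $q_0\in\gamma_{\lambda_0}$ is not a reflection point, there are a small neighborhood $O$ of $q_0$, a neighborhood $W$ of $\lambda_0$, and a smooth open embedding $\iota\colon W\to\cN(O)$ with
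\begin{equation}
\label{EqChart}
  \gamma_\lambda\cap O=\iota(\lambda)\cap M,\qquad\lambda\in W.
\end{equation}
We call $(O,W,\iota)$ a \emph{ray chart}, and take $O\subset M^\circ$ if $q_0\in M^\circ$. If $q_0$ is a reflection point, we extend the two adjacent segments across $\pa M$ and obtain two open embeddings $\iota_\pm$ with
\begin{equation}
\label{EqChart2}
  \gamma_\lambda\cap O=(\iota_-(\lambda)\cup\iota_+(\lambda))\cap M,
  \qquad \iota_-(\lambda)\cap\iota_+(\lambda)\subset\pa M.
\end{equation}

It follows that
\[
  Z:=\{(q,\lambda)\colon q\in M^\circ,\ \lambda\in\Lambda(q)\}
\]
is a $2n$-dimensional submanifold of $M^\circ\times P$, covered by countably many ray charts, and that both of its projections are submersions. For $q\in M^\circ$, the set $\Lambda(q)$ is an $(n-1)$-dimensional submanifold of $P$. We also obtain the following.
\begin{enumerate}
\item[(A)] If $q\in M$, $\lambda\in\Lambda(q)$, and $M^\circ\ni q_k\to q$, then for large $k$ there are $\lambda_k\in\Lambda(q_k)$ with $\lambda_k\to\lambda$.
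\end{enumerate}

We shall use the first variation formula \cite[Lemma~3.13]{HU}. For a smooth family of broken null-geodesics from $q(r)$ to $p(r)\in\pa M$, affinely parameterized with initial and final velocities $V_0(r)$ and $V_1(r)$, it states that
\begin{equation}
\label{EqVar}
  g(V_0,\dot q)=g(V_1,\dot p).
\end{equation}

\subsection{Tame contact elements}

Fix $a\in\R$. Call $\lambda\in P$ \emph{tame} if it is timelike, or if it is spacelike and $\gamma_\lambda$ reaches $\{t<a\}$. The set $\cT$ of tame elements is open. Since a limit of spacelike elements is not timelike, the continuous dependence of $\gamma_\lambda$ on $\lambda$ gives a counterpart of (A).
\begin{enumerate}
\item[(B)] If $\lambda_k\to\lambda\in\cT$ and $\gamma_{\lambda_k}\ni q_k\to q\in M$ with $t(q)>a$, then $q\in\gamma_\lambda$.
\end{enumerate}

The next lemma is a time-dependent version of the classical fact that almost every billiard trajectory is regular; compare \cite[Chapter~6]{CFS}.

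\begin{lemma}
\label{LemTame}
The set $\cT$ has full measure in $P$. In particular, it is dense.
\end{lemma}

\begin{proof}
The null contact elements form a hypersurface. If $\lambda$ is spacelike and not tame, then $\gamma_\lambda$ stays in a compact set by Definition~\ref{DefAdm}. Either it has infinitely many reflections, or it has an earliest segment, which cannot be prolonged and therefore issues tangentially from $\pa M$.

The null lines tangent to $\pa M$ form a manifold of dimension $2n-2$. So the elements of $\cN(O)$ whose extension in $\wt M$ is somewhere tangent to $\pa M$ have measure zero. Using countably many ray charts, we see that the second case occurs on a set of measure zero.

For the first case, consider the open set of covectors $\eta=g(V,\cdot)|_{T\pa M}$ with $V$ future null and outward pointing; here $\eta$ determines $V$. Follow the affinely parameterized geodesic with velocity $V$ backwards. If it returns to $\pa M$ and its first return is transversal, let $\beta(\eta)$ be its tangential covector there. The partially defined map $\beta$ is smooth and injective, and $t\circ\beta<t$. By \eqref{EqVar} it preserves the canonical one-form of $T^*\pa M$, hence the symplectic volume.

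For compact $K\subset T^*\pa M$, let $G_K$ be the Borel set of those $\eta$ for which all $\beta^k(\eta)$, $k\geq0$, are defined and lie in $K$. Then $\beta(G_K)\subset G_K$, and the two sets have the same finite volume. Therefore $\int_{G_K}(t-t\circ\beta)=0$, so $G_K$ has measure zero.

It remains to see that the covectors of a ray with infinitely many reflections in a compact set lie in some $G_K$. As in the proof of \cite[Proposition~2.9]{HU}, choose a Riemannian norm for which reflection is an isometry. In an affine parameter $s$ we have $|\frac{d}{ds}|\dot\gamma||\leq C|\dot\gamma|^2$ and $\frac{dt}{ds}\geq c|\dot\gamma|$ with $c>0$. Thus $\log|\dot\gamma|$ is a Lipschitz function of $t$, and the covectors are bounded.
\end{proof}

\subsection{Conjugate points and wave fronts}
\label{SsFronts}

Call $(q,\lambda)\in Z$ \emph{regular} if $\pi|_{\Lambda(q)}$ is an immersion at $\lambda$. This means that $q$ and $\pi(\lambda)$ are not conjugate along $\gamma_\lambda$. Call $q\in M^\circ$ \emph{generic} if $(q,\lambda)$ is regular for a dense set of $\lambda\in\Lambda(q)$.

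\begin{lemma}
\label{LemReg}
The regular pairs are open and dense in $Z$, and the generic points are residual in $M^\circ$.
\end{lemma}

\begin{proof}
Openness is clear. Fix $(q,\lambda)\in Z$ and a ray chart, and vary $\lambda$ in the fiber of $P$ over $\pi(\lambda)$. This gives a family $\gamma(s,y)$ of affinely parameterized null-geodesics in $O$, with $y$ near $0\in\R^{n-1}$. By \eqref{EqVar}, $g(\pa_s\gamma,\pa_{y_i}\gamma)=0$ identically. At $y=0$, the Jacobi fields of the family thus define linear maps $J(s)$ from $\R^{n-1}$ to the Euclidean space $\dot\gamma^\perp/\R\dot\gamma$, which we trivialize by parallel transport. Differentiating the last identity in $y_k$ and antisymmetrizing in $i,k$ gives
\[
  \langle\dot Jv,Jw\rangle=\langle Jv,\dot Jw\rangle.
\]
Since $\iota$ is an embedding, $J(\cdot)v\not\equiv0$ for $v\neq0$. The pair $(\gamma(s,0),\lambda)$ is regular if and only if $J(s)$ is injective.

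Suppose that $J$ is singular on an interval. On a subinterval it has constant rank, so $J(s)v(s)=0$ for some smooth $v(s)\neq0$. Then $\dot Jv=-J\dot v$ and
\[
  |\dot Jv|^2=-\langle\dot Jv,J\dot v\rangle=-\langle Jv,\dot J\dot v\rangle=0.
\]
Hence the Jacobi field $J(\cdot)v(s_0)$ vanishes at $s_0$ together with its derivative, a contradiction. This proves density.

For $B$ in a countable basis of $Z$, the projection to $M^\circ$ of the regular part of $B$ is open and dense in the projection of $B$. The difference of these projections is nowhere dense, and every non-generic point lies in one such difference.
\end{proof}

Near a regular pair $(q_0,\lambda_0)$, the manifolds $\Lambda(q)$ project to hypersurfaces of $\cU$. By \eqref{EqVar}, they consist of the tangent planes of these hypersurfaces. Choose coordinates $(t,y)$ on $\pa M$ with $\pa_t$ timelike. We obtain a ray chart $(O,W,\iota)$, a ball $B\subset\R^{n-1}$, and a smooth function $u$ on $O\times B$ such that the \emph{sheets}
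\[
  \Sigma(q):=\{(u(q,y),y)\colon y\in B\}\subset L(q),\qquad q\in O,
\]
have their tangent planes in $\Lambda(q)\cap W$. The pairs $(q,T_p\Sigma(q))$ fill a neighborhood of $(q_0,\lambda_0)$ in $Z$. By \eqref{EqVar},
\begin{equation}
\label{EqDu}
  d_qu(q,y)=-c\,g(V,\cdot),\qquad c>0,
\end{equation}
where $V$ is the future null velocity at $q$ of $\iota(T_p\Sigma(q))$ and $p=(u(q,y),y)$.

\begin{lemma}
\label{LemTouch}
Two sheets $\Sigma(q)$ and $\Sigma(\tilde q)$ through $p$ are tangent at $p$ if and only if, near $p$, one lies on one closed side of the other. In this case $\tilde q\in\iota(T_p\Sigma(q))$.
\end{lemma}

\begin{proof}
One-sided contact implies tangency. Conversely, if $\lambda$ is a common tangent plane, then $q,\tilde q\in\iota(\lambda)$. By \eqref{EqDu}, each $u(\cdot,y)$ is non-decreasing to the future along this geodesic. So $u(q,\cdot)-u(\tilde q,\cdot)$ does not change sign.
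\end{proof}

We next recover directions of rays without any regularity assumption. A \emph{piecewise ray} is a future-directed curve in $M$ made of finitely many compact null-geodesic segments of $\wt M$ or of $(\pa M,g|_{\pa M})$, joined at points of $\pa M$ with matching tangential velocities. For $q\in M^\circ$, let $\wh L(q)\supset L(q)$ be the set of endpoints in $\cU$ of piecewise rays from $q$.

At a transversal boundary point, the tangential velocity is timelike, so a piecewise ray can only be continued backwards by reflection. Consequently:
\begin{enumerate}
\item[(C)] A piecewise ray in $\{t>a\}$ which arrives with contact element $\lambda\in\cT$ is a part of $\gamma_\lambda$.
\end{enumerate}

\begin{lemma}
\label{LemSard}
Let $A\subset M^\circ$ and $B\subset\pa M$ be smooth submanifolds, possibly points. For $(q,p)$ outside a meager subset of $A\times B$, every piecewise ray from $q$ to $p$ is orthogonal to $A$ at $q$ and to $B$ at $p$.
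\end{lemma}

\begin{proof}
Fix countable covers of $\wt M$ and of $\pa M$ by convex normal neighborhoods. Subdivide a piecewise ray from $A$ to $B$ at points $x_0,\ldots,x_k$, so that its $i$-th piece is a geodesic in one of these neighborhoods. Let
\[
  \sigma_i(x_{i-1},x_i):=\tfrac12\,g(\exp_{x_{i-1}}^{-1}x_i,\exp_{x_{i-1}}^{-1}x_i),
\]
with the exponential map of that neighborhood. For $0<i<k$, let $Y_i$ be whichever of $M^\circ$ and $\pa M$ contains $x_i$. Then $\sigma=(\sigma_1,\ldots,\sigma_k)$ is a smooth map on an open subset of $A\times Y_1\times\cdots\times Y_{k-1}\times B$, and it vanishes at $x=(x_0,\ldots,x_k)$. Only countably many maps $\sigma$ arise.

If the $i$-th piece has initial and final covectors $\xi_i^-,\xi_i^+$ and parameter length $c_i$, then $d\sigma_i=c_i(\xi_i^+dx_i-\xi_i^-dx_{i-1})$ at $x$. The matching conditions give
\[
  \sum_{i=1}^k c_i^{-1}d\sigma_i=\xi_k^+dx_k-\xi_1^-dx_0=:\omega,
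\]
which is a covector on $A\times B$. The ray is orthogonal to $A$ and $B$ exactly when $\omega=0$.

Suppose that $\omega\neq0$. We have $\xi_i^+|_{TY_i}\neq0$, because the normal of $\pa M$ is spacelike. By their triangular form, $d\sigma_1,\ldots,d\sigma_{k-1}$ are therefore independent on the tangent space of $Y_1\times\cdots\times Y_{k-1}$, on which $\omega$ vanishes. So $\sigma$ is a submersion at $x$, and $\sigma^{-1}(0)$ is a manifold near $x$. The differential at $x$ of its projection to $A\times B$ has range in $\ker\omega$, so $(x_0,x_k)$ is a critical value. By Sard's theorem, the critical values of these countably many projections form a $\sigma$-compact set of measure zero. Such a set is meager.
\end{proof}

\begin{cor}
\label{CorSeg}
Let $c\subset M^\circ$ be a null-geodesic segment and $p\in\cU$. If $p\in L(x)$ for a non-meager set of $x\in c$, then $c$ continues to the future as a broken null-geodesic ending at $p$.
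\end{cor}

\begin{proof}
By Lemma~\ref{LemSard}, some broken null-geodesic from an interior point of $c$ to $p$ is orthogonal to $c$. Orthogonal null vectors are parallel.
\end{proof}

\subsection{Thin sets}

Let $Y$ be a manifold without boundary of dimension $d\geq2$.

\begin{definition}
A \emph{wall} is a non-empty, relatively closed subset $D$ of an open set $B\subset Y$, such that $B\setminus D$ is the disjoint union of two open sets $U_+,U_-$ with $D\subset\ol{U_+}\cap\ol{U_-}$. A subset of $Y$ is \emph{thin} if it is covered by countably many compact sets none of which contains a wall.
\end{definition}

Small open pieces of hypersurfaces are walls. So are non-empty relatively open subsets of walls, and images of walls under homeomorphisms of the ambient manifold. Countable unions of thin sets, and preimages of thin sets under local diffeomorphisms, are thin.

\begin{lemma}
\label{LemThin}
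\leavevmode
\begin{enumerate}
\item A thin set contains no wall. It is meager in $Y$, and it meets each smooth hypersurface $H$ in a meager subset of $H$.
\item A closed nowhere dense subset of a smooth hypersurface is thin.
\item A wall has positive $(d-1)$-dimensional Hausdorff measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A wall is locally compact, so the first claim follows from Baire's theorem. A set with interior points in $Y$ or in $H$ contains a wall, which gives the second.

(2) The set is $\sigma$-compact. Suppose that it contains a wall $D$. Take a small coordinate ball $B'$ about a point of $D$ in which the hypersurface is flat. Then $B'\setminus D$ is connected but meets both $U_+$ and $U_-$, which is impossible.

(3) In a coordinate ball, join a point of $U_+$ to a point of $U_-$ by a segment. All nearby parallel segments meet $D$, so a linear projection of $D$ to $\R^{d-1}$ has interior points.
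\end{proof}

\begin{lemma}
\label{LemSelect}
Let $Y'$ be another $d$-dimensional manifold without boundary, let $K\subset Y'$ be compact, and let $R\subset Y\times K$ be closed with dense projection to $Y$. Assume that:
\begin{enumerate}
\item near each of its points, $R$ is contained in the graph of a diffeomorphism between open sets;
\item the set of $q\in Y$ over which $R$ has more than one point is thin.
\end{enumerate}
Then $R$ contains the graph of a local diffeomorphism $Y\to Y'$.
\end{lemma}

\begin{proof}
The projection $R\to Y$ is proper, hence onto, and its fibers are finite by (1). Over a small ball $B$ about any given point, we can therefore write
\[
  R|_B=\bigcup_{i=1}^m\{(q,\psi_i(q))\colon q\in A_i\},
\]
where the $\psi_i\colon B\to Y'$ are open embeddings with disjoint images and the $A_i$ are closed in $B$ and cover $B$. One of them, say $A_1$, has interior points.

Suppose that $U:=B\setminus A_1\neq\emptyset$. With closures taken in $B$, let $U_+$ be the interior of $\ol U$ and let $U_-=B\setminus\ol U$. Both are non-empty and $B$ is connected, so $D:=B\setminus(U_+\cup U_-)$ is a wall. But $D\subset\ol U\setminus U\subset A_1\cap\bigcup_{i>1}A_i$, contradicting (2). Thus $A_1=B$. The local sections obtained in this way agree on the dense set where the fiber of $R$ is a point, so they patch together.
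\end{proof}

Thin sets arise as follows. For $O$ small and $W\subset\cN(O)$ open, let $O_W\subset O$ be the union of the geodesics in $W$; this set is open.

\begin{lemma}
\label{LemAvoid}
If $E\subset O_W$ is missed by a dense set of geodesics in $W$, then $E$ contains no wall.
\end{lemma}

\begin{proof}
Let $D\subset E$ be a wall in $B\subset O$, with sides $U_\pm$. No segment in $B$ of a geodesic in $W$ joins $U_+$ to $U_-$, for then all nearby geodesics would meet $D$.

Fix $q\in D$. Since $n\geq2$, we can choose $n+1$ geodesics in $X(q)\cap W$ with linearly independent tangents at $q$. By \eqref{EqDisc}, these tangents extend to smooth vector fields near $q$ whose integral curves lie on geodesics in $W$. Near $q$, and for small times of either sign, their flows map $U_+$ into $B\setminus U_-=B\cap\ol{U_+}$. By continuity they preserve $\ol{U_+}$. Compositions of these flows take $q$ to every point of a neighborhood of $q$. This neighborhood therefore misses $U_-$, contradicting $q\in\ol{U_-}$.
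\end{proof}

Closed sets of this kind are removable for conformal maps with precompact image.

\begin{lemma}
\label{LemExt}
Let $O\subset\wt M_1$ be small, let $F\subset O$ be relatively closed, and let $\psi\colon O\setminus F\to\wt M_2$ be a conformal local diffeomorphism with values in a compact set $K$. Suppose that $F$ is missed by a dense set of geodesics in an open set $W\subset\cN(O)$. Then $\psi$ extends as a conformal local diffeomorphism to a neighborhood of each $q_0\in O_W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemAvoid}, $F\cap O_W$ is thin. Away from $q_0$, the geodesics in $X(q_0)\cap W$ sweep out a hypersurface, so one of them contains a point outside $F$. Choose a small neighborhood $O_1\subset O\setminus F$ of this point on which $\psi$ is injective, and replace $W$ by the set of its elements which meet $O_1$. We still have $q_0\in O_W$. For $\gamma\in W$, let $\kappa(\gamma)$ be the maximal null-geodesic of $\wt M_2$ containing $\psi(\gamma\cap O_1)$.

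Let $R$ be the closure in $O_W\times K$ of the graph of $\psi|_{O_W\setminus F}$. We claim that
\begin{equation}
\label{EqExt}
  (q,q')\in R,\quad\gamma\in X(q)\cap W\quad\Longrightarrow\quad q'\in\kappa(\gamma).
\end{equation}
Choose $q_k\notin F$ and $\gamma_k\in X(q_k)$ with $(q_k,\psi(q_k),\gamma_k)\to(q,q',\gamma)$. After perturbing each pair $(q_k,\gamma_k)$ slightly, we may assume that $\gamma_k$ misses $F$. Then $\psi(\gamma_k)$ is a segment of $\kappa(\gamma_k)$ contained in $K$. Pick $y_k\in\gamma_k\cap O_1$ converging to a point of $\gamma\cap O_1$. The bundle of null lines over $K$ is compact, so the segments from $\psi(y_k)$ to $\psi(q_k)$, parameterized by $t$, converge to a segment of $\kappa(\gamma)$. This proves \eqref{EqExt}.

If $O'$ is a small neighborhood of $q'$, then $\tilde\gamma\mapsto\kappa(\tilde\gamma)\cap O'$ is an open embedding of a neighborhood of $\gamma$ into $\cN(O')$. By \eqref{EqExt} and Lemma~\ref{LemTri}, $R$ satisfies hypothesis (1) of Lemma~\ref{LemSelect}. It is single-valued outside $F$, so that lemma extends $\psi$ to a local diffeomorphism on $O_W$. The extension is conformal by continuity.
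\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction from boundary light observation sets}
\label{SecR}

Throughout this section, $(M_j,g_j)$ is weakly admissible, $\cU_j\subset\pa M_j$ is open, and $S_j\subset M_j^\circ$ is open and precompact in $M_j$. We write
\[
  \cV_j:=\bigcup_{q\in S_j}L_j(q)
\]
for the illuminated part of $\cU_j$. It is open by \eqref{EqChart}.

\begin{definition}
\label{DefSep}
We say that $\cU$ \emph{separates} $S$ if
\begin{enumerate}
\item[(i)] the map $q\mapsto\ol L(q)$ is injective on $\ol S\cap M^\circ$, and
\item[(ii)] there are no $q\in\ol S\cap M^\circ$ and $p\in\ol S\cap\cU$ with $L(q)=L(p)=\{p\}$.
\end{enumerate}
\end{definition}

Both conditions hold if $\ol L$ is injective on $\ol S$, so the next result implies Theorem~\ref{ThmIntro}.

\begin{thm}
\label{ThmR}
Suppose that $\cU_j$ separates $S_j$ for $j=1,2$, and that $\Phi\colon\cU_1\to\cU_2$ is a homeomorphism satisfying \eqref{EqData}. Then:
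\begin{enumerate}
\item the bijection $\Psi\colon S_1\to S_2$ with $L_2(\Psi(q))=\Phi(L_1(q))$ is a conformal diffeomorphism;
\item $\Phi$ restricts to a diffeomorphism $\cV_1\to\cV_2$;
\item if at each point of $\cV_1$ the map $d\Phi$ takes some future timelike vector to a future timelike vector, then $\Psi$ preserves the time orientation.
\end{enumerate}
\end{thm}

\begin{rmk}
On an admissible manifold, hypotheses (1) and (2) of \cite[Theorem~3.3]{HU}, namely distinctness and tameness, imply that $\cU$ separates $S$. Indeed, let $q\in\ol S\cap M^\circ$. Every null direction at $q$ then gives a broken null-geodesic reaching arbitrarily large $t$. By compactness of the sphere of directions, $\Lambda(q)$ is closed in $\pi^{-1}(\cU)$, and $L(q)=\ol L(q)$ is the set $\mathcal L_q^+\cap\cU$ of \cite{HU}. This gives (i). If $L(q)=\{p\}$, then $\Lambda(q)$ is a non-empty open and closed subset of the connected $(n-1)$-manifold $\pi^{-1}(p)$. This is impossible, since $\Lambda(q)$ contains only spacelike elements, and (ii) follows. In particular, the conjugate point hypothesis can simply be deleted from that theorem.
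\end{rmk}

To include glancing rays in the data, we say that $\pa M$ has \emph{finite order contact} if no null-geodesic of $\wt M$ is tangent to it to infinite order. In this case the generalized null-geodesics of Melrose and Sj\"ostrand, that is, the projections of the generalized bicharacteristics of $\Box_g$, have the following properties \cite{MS}, \cite[\S24.3]{Hor}. They include the broken null-geodesics. Their compact parts are piecewise rays. Each is uniquely determined by, and depends continuously on, its position and velocity at one time, where at $\pa M$ only the tangential velocity is retained. For $q\in M^\circ$, let $L^\gen(q)$ be the set of points of $\cU$ reached from $q$ by future-directed generalized null-geodesics. Then $\ol L(q)\subset L^\gen(q)\subset\wh L(q)$.

\begin{thm}
\label{ThmGen}
Suppose that $\cU_j$ separates $S_j$ for $j=1,2$. For $q\in S_j$, let $L_j^\sharp(q)$ be any set with $L_j(q)\subset L_j^\sharp(q)\subset\wh L_j(q)$. Let $\Phi\colon\cU_1\to\cU_2$ be a diffeomorphism with
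\[
  \{\Phi(L_1^\sharp(q))\colon q\in S_1\}=\{L_2^\sharp(q')\colon q'\in S_2\}.
\]
Then $S_1$ and $S_2$ are conformally diffeomorphic in each of the following cases:
\begin{enumerate}
\item[(a)] $S_j$ is the interior of $\ol{S_j}\cap M_j^\circ$ for $j=1,2$;
\item[(b)] $\pa M_j$ has finite order contact, $L_j^\sharp=L_j^\gen$, and $L_j^\gen$ is injective on $\ol{S_j}\cap M_j^\circ$ for $j=1,2$.
\end{enumerate}
\end{thm}

The use of $\ol S$ in the separation hypothesis is motivated in \cite[Example~3.7]{HU} by sources with nearly equal observation sets. The following variant of \cite[Example~3.6]{HU} shows that uniqueness actually fails without it.

\begin{example}
\label{ExSharp}
Let $M=\R\times\{|x|\leq1\}$ with the Minkowski metric, and $\cU=(\frac12,\frac32)\times\Sph^{n-1}$. Put
\[
  A=\{|t|+|x|<\epsilon\},\qquad B=\{|t+2|+|x|<\epsilon\},\qquad\ell=\{x=0\}.
\]
For small $\epsilon$ and $q\in A\cup B$, the manifold $\Lambda(q)$ projects diffeomorphically onto a graph over $\Sph^{n-1}$, since it does so for the centers of $A$ and $B$. Hence $L(q)$ determines $\Lambda(q)$. If two distinct points of $A\cup B$ have the same observation set, then every ray from the earlier one passes through the later one. So the points are $(s,y)\in B$ and $(t,x)\in A$, and $|y-\omega|+|\omega-x|=t-s$ for all $\omega\in\Sph^{n-1}$. The unit sphere is then an ellipsoid with foci $x$ and $y$, whence $x=y=0$ and $t-s=2$. Conversely, such points do have equal observation sets.

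Now pick $b\in B\setminus\ell$ and set
\[
  S_1=A\cup\bigl(B\setminus(\ell\cup\{b\})\bigr),\qquad S_2=(A\setminus\ell)\cup(B\setminus\{b\}).
\]
The map $L=\ol L$ is injective on each $S_j$, and the two families of observation sets coincide. But $S_1$ has a contractible component, whereas the components of $S_2$ are homotopy equivalent to $\Sph^{n-1}$ and $\Sph^n$.
\end{example}

We prove the two theorems together. In the setting of Theorem~\ref{ThmR} we put $L_j^\sharp=L_j$.

\subsection{Smooth structure of the observation region}
\label{SsPhi}

This subsection is needed only for Theorem~\ref{ThmR}. The first lemma is a form of the topological rigidity of webs, see Dufour and Jean \cite{DJ}; a related argument is used by Hawking, King, and McCarthy \cite{HKM}. We include a proof.

\begin{lemma}
\label{LemWeb}
Let $\Phi$ be a germ of a homeomorphism of $(\R^n,0)$, $n\geq2$. Let $f_0,\ldots,f_n$ be smooth functions vanishing at $0$, any $n$ of which have independent differentials there, and let $\tilde f_0,\ldots,\tilde f_n$ be another such family. If $\tilde f_i\circ\Phi=h_i\circ f_i$ with continuous $h_i$ for all $i$, then $\Phi$ is a diffeomorphism near $0$.
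\end{lemma}

\begin{proof}
Use $f_1,\ldots,f_n$ and $\tilde f_1,\ldots,\tilde f_n$ as coordinates. Then $\Phi(x)=(h_1(x_1),\ldots,h_n(x_n))$ and
\begin{equation}
\label{EqWeb}
  h_0(f_0(x))=\tilde f_0(h_1(x_1),\ldots,h_n(x_n)),
\end{equation}
where no first partial derivative of $f_0$ or $\tilde f_0$ vanishes. The functions $h_1,\ldots,h_n$ are strictly monotone, and by \eqref{EqWeb} so is $h_0$. In particular, $h_0$ is differentiable almost everywhere.

Given a small $x_1$, choose a small $x_2$ such that $h_0$ is differentiable at $f_0(x_1,x_2,0,\ldots,0)$. Solving \eqref{EqWeb} for $h_1$ shows that $h_1$ is differentiable at $x_1$. In the same way $h_2,\ldots,h_n$, and then $h_0$, are differentiable everywhere near $0$. Differentiating \eqref{EqWeb} in $x_1$ and $x_2$, we find
\[
  \dot h_1(x_1)=\dot h_2(x_2)\,
  \frac{\pa_1f_0(x)\,\pa_2\tilde f_0(\Phi(x))}{\pa_2f_0(x)\,\pa_1\tilde f_0(\Phi(x))}.
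\]
With $x_2=\cdots=x_n=0$, this is an ordinary differential equation for $h_1$ with smooth right hand side. So $h_1$ is smooth, and likewise $h_2,\ldots,h_n$. The same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{prop}
\label{PropPhi}
If $\Phi$ is a homeomorphism satisfying \eqref{EqData}, then it is a local diffeomorphism on an open dense subset of $\cV_1$.
\end{prop}

\begin{proof}
Let $\cV\subset\cV_1$ be open and non-empty. By Lemma~\ref{LemReg}, there is a family of sheets $\Sigma(q)\subset\cV$, $q\in O\subset S_1$, over a ball $B$.

\emph{Step 1: matching the sheets.} Cover the regular pairs of $M_2$ by countably many families of sheets $\Sigma'$, and exhaust the parameter domain of each by countably many compact products $K\times B'$. For $q'\in S_2$, the set $L_2(q')$ is the union of the compact sets $\Sigma'(q')|_{B'}$ with $q'\in K$, and of the image of the non-regular part of $\Lambda_2(q')$. This image is $\sigma$-compact, and by the area formula its $(n-1)$-dimensional Hausdorff measure is zero. So it contains no wall of $\cU_2$, by Lemma~\ref{LemThin}(3).

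For $q\in O$ we have $\Phi(\Sigma(q))\subset L_2(q')$ for some $q'\in S_2$. Since $\Phi$ maps open pieces of $\Sigma(q)$ to walls, Baire's theorem on $\Sigma(q)$ gives a ball $B_0\subset B$ from a fixed countable basis, and one of the triples $(\Sigma',K,B')$, such that
\[
  \Phi(\Sigma(q)|_{B_0})\subset\Sigma'(q')|_{B'}\quad\text{for some }q'\in K.
\]
For fixed $B_0,\Sigma',K,B'$, this is a closed condition on $q$. By Baire's theorem on $O$, we may shrink $O$ and $B$ so that it holds for all $q\in O$, with $B_0=B$ and a single triple.

By invariance of domain, $\Phi(\Sigma(q))$ is open in $\Sigma'(q')$. An open piece of $\Sigma'(q')$ determines infinitely many null-geodesics through $q'$ in the ray chart of $\Sigma'$, so $q'=:\chi(q)$ is unique. The map $\chi\colon O\to K$ has closed graph, hence is continuous. One-sided contact of hypersurfaces is preserved by $\Phi$ and $\Phi^{-1}$. By Lemma~\ref{LemTouch}, therefore,
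\begin{equation}
\label{EqTang}
  T_p\Sigma(q)=T_p\Sigma(\tilde q)\iff T_{\Phi(p)}\Sigma'(\chi(q))=T_{\Phi(p)}\Sigma'(\chi(\tilde q))
\end{equation}
whenever $p\in\Sigma(q)\cap\Sigma(\tilde q)$.

\emph{Step 2: construction of a web.} Fix a point $p$ on one of the sheets. The planes $T_p\Sigma(q)$ of the sheets through $p$ form an open subset of $\pi^{-1}(p)$, and $q$ can locally be chosen to depend continuously on the plane, because $Z_1\to P_1$ is a submersion. By \eqref{EqTang}, the map $T_p\Sigma(q)\mapsto T_{\Phi(p)}\Sigma'(\chi(q))$ is well defined and injective. It is continuous, hence open. We can thus choose $q_0,\ldots,q_n$ with $p\in\Sigma(q_i)$ such that any $n$ of the conormals of the $\Sigma(q_i)$ at $p$ are independent, and the same holds for the $\Sigma'(\chi(q_i))$ at $\Phi(p)$.

Choose $p_i\in\Sigma(q_i)\setminus\{p\}$. With $\iota,\iota'$ the ray charts of the two families, let $c_i$ and $c_i'$ parameterize
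\[
  \iota(T_{p_i}\Sigma(q_i))\quad\text{and}\quad\iota'(T_{\Phi(p_i)}\Sigma'(\chi(q_i))),
\]
with $c_i(0)=q_i$ and $c_i'(0)=\chi(q_i)$. For small $r$, the sheet $\Sigma(c_i(r))$ is tangent to $\Sigma(q_i)$ at $p_i$. By \eqref{EqTang} and Lemma~\ref{LemTouch}, $\chi(c_i(r))=c_i'(h_i(r))$ with $h_i$ continuous.

The null direction of $c_i$ at $q_i$ differs from that of $\iota(T_p\Sigma(q_i))$, so the two are not orthogonal. By \eqref{EqDu}, the sheets $\Sigma(c_i(r))$ are, near $p$, the level sets $\{f_i=r\}$ of a smooth submersion $f_i$. Likewise, the $\Sigma'(c_i'(r))$ are the level sets of a submersion $\tilde f_i$ near $\Phi(p)$. We have $\tilde f_i\circ\Phi=h_i\circ f_i$, and Lemma~\ref{LemWeb} shows that $\Phi$ is a diffeomorphism near $p\in\cV$.
\end{proof}

\subsection{Matching the rays}
\label{SsMatch}

From now on we identify $\cU_1$ and $\cU_2$ as topological spaces by means of $\Phi$. Let $\cU^0$ be the largest open subset on which their smooth structures agree. In the setting of either theorem, $\cV_1$ and $\cV_2$ lie in the closure of $\cU^0$. Over $\cU^0$ the bundles $P_1$ and $P_2$ are identified.

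Define the tame sets $\cT_j$ using numbers $a_j<\inf_{S_j}t$, and put
\[
  T:=\cT_1\cap\cT_2\cap\pi^{-1}(\cU^0),\qquad\Lambda_j^T(q):=\Lambda_j(q)\cap T.
\]
By Lemma~\ref{LemTame}, $T$ is open and dense in $\pi^{-1}(\cU^0)$. Hence, with the closure taken in $P_j$,
\begin{equation}
\label{EqClos}
  \Lambda_j(q)\subset\ol T,\qquad q\in\ol{S_j}.
\end{equation}
This is clear for $q\in S_j$, and follows for $q\in\ol{S_j}$ from (A). Let $E_j$ be the set of $q\in\ol{S_j}\cap M_j^\circ$ for which $\Lambda_j^T(q)$ is not dense in $\Lambda_j(q)$. Then
\begin{equation}
\label{EqLbar}
  \ol L_j(q)=\ol{\pi(\Lambda_j^T(q))},\qquad q\in(\ol{S_j}\cap M_j^\circ)\setminus E_j,
\end{equation}
with the closure taken in $\cU_j$.

\begin{lemma}
\label{LemE}
The sets $E_j$ are thin.
\end{lemma}

\begin{proof}
By \eqref{EqClos}, $E_j$ is covered by countably many sets
\[
  \{q\in O\colon\emptyset\neq\Lambda_j(q)\cap W\subset\pa T\},
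\]
where $(O,W,\iota)$ is a ray chart with $O\subset M_j^\circ$ and $W\subset\pi^{-1}(\cU_j)$. Each of these sets is relatively closed in $O_{\iota(W)}$ by (A), hence $\sigma$-compact. It is missed by the geodesics $\iota(\lambda)$ with $\lambda\in W\setminus\pa T$. Since $\pa T$ is nowhere dense, Lemma~\ref{LemAvoid} applies.
\end{proof}

The set
\[
  \Omega:=\{q\in S_1\colon\Lambda_1^T(q)\neq\emptyset\}
\]
is open by (A). Its complement in $S_1$ consists of points of $E_1$ and, by (i), of at most one point with $L_1(q)=\emptyset$. So $\Omega$ is dense in $S_1$. Consider the relation
\[
  C:=\{(q,q')\in\Omega\times\ol{S_2}\colon\Lambda_1^T(q)\subset\Lambda_2^T(q')\}.
\]
It is closed in $\Omega\times\ol{S_2}$, by (A) for $M_1$ and (B) for $M_2$.

\begin{lemma}
\label{LemGraph}
Let $(q,q')\in C$ and $\lambda\in\Lambda_1^T(q)$, and suppose that $q'$ is not a reflection point of $\gamma_{2,\lambda}$. Then near $(q,q')$, the set $C$ is contained in the graph of a diffeomorphism between open subsets of $\Omega$ and $\wt M_2$.
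\end{lemma}

\begin{proof}
Take ray charts $(O_j,W,\iota_j)$ at $(q,\lambda)$ and $(q',\lambda)$ with the same $W\subset T$, and apply Lemma~\ref{LemTri} to $\kappa=\iota_2\circ\iota_1^{-1}$.
\end{proof}

\begin{prop}
\label{PropMatch}
The set $R_0:=\{(q,q')\in\Omega\times S_2\colon\Lambda_1^T(q)=\Lambda_2^T(q')\}$ has dense projection to $\Omega$.
\end{prop}

\begin{proof}
Let $q\in\Omega$ be generic, and choose $q'\in S_2$ with $L_1^\sharp(q)=L_2^\sharp(q')$. Let $\lambda\in\Lambda_1^T(q)$ be such that $(q,\lambda)$ is regular. Near $\lambda$, the set $\Lambda_1^T(q)$ consists of the tangent planes of a hypersurface
\[
  \Sigma\subset L_1(q)\cap\cU^0\subset\wh L_2(q').
\]
Apply Lemma~\ref{LemSard} in $M_2$ to $\{q'\}$ and $\Sigma$. For a dense set of $p\in\Sigma$, some piecewise ray from $q'$ arrives at $p$ with contact element $T_p\Sigma\in T$. By (C) these elements lie in $\Lambda_2^T(q')$, and by (B) so does $\lambda$. Such $\lambda$ are dense in $\Lambda_1^T(q)$, so (B) gives $(q,q')\in C$. If $q'$ is generic too, the same argument gives the opposite inclusion, and $(q,q')\in R_0$.

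By Lemma~\ref{LemGraph}, $C\cap(\Omega\times S_2)$ is covered by countably many graphs of diffeomorphisms. The non-generic points of $S_2$ form a meager set, and hence so do the points of $\Omega$ related to them by $C$. Thus the projection of $R_0$ is residual in $\Omega$.
\end{proof}

\subsection{Topology and smooth structure}
\label{SsTop}

Let $R\subset C$ be the closure of $R_0$ in $\Omega\times\ol{S_2}$. We verify that it satisfies the hypotheses of Lemma~\ref{LemSelect}.

\begin{lemma}
\label{LemLimit}
Let $(q,q')\in R$.
\begin{enumerate}
\item If $q'\in M_2^\circ$, then $\Lambda_1^T(q)=\Lambda_2^T(q')$.
\item If $q'\in\pa M_2$, then no $\gamma_{2,\lambda}$ with $\lambda\in T$ has a reflection point at $q'$, and $\pi(\Lambda_1^T(q))=\{q'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_0\ni(q_k,q_k')\to(q,q')$. Part (1) follows from (A) and (B), applied in both manifolds.

For (2), suppose that $q'$ is a reflection point of $\gamma_{2,\lambda}$ with $\lambda\in T$. By (A) in $M_2$ and (B) in $M_1$, we have $\lambda\in\Lambda_1^T(q)$. Let $W\subset T$ be a sufficiently small neighborhood of $\lambda$ which is a product of two balls, in coordinates in which $\Lambda_1(q)$ is the first factor. For large $k$, the set $\Lambda_1(q_k)\cap W$ is a graph over this factor, and so is connected. On the other hand, by \eqref{EqChart2},
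\[
  \Lambda_1(q_k)\cap W=\Lambda_2(q_k')\cap W=\iota_-^{-1}(X(q_k'))\sqcup\iota_+^{-1}(X(q_k')).
\]
The two sets on the right are closed in $W$, disjoint because $q_k'\in M_2^\circ$, and non-empty for large $k$. This is a contradiction. Since $(q,q')\in C$, it follows that $q'$ is the endpoint of $\gamma_{2,\lambda}$ for every $\lambda\in\Lambda_1^T(q)$.
\end{proof}

By Lemmas~\ref{LemGraph} and~\ref{LemLimit}, $R$ is locally contained in graphs of diffeomorphisms. The next lemma rules out jumps like the one in Example~\ref{ExSharp}.

\begin{lemma}
\label{LemMulti}
The set of $q\in\Omega$ over which $R$ has more than one point is thin.
\end{lemma}

\begin{proof}
This set is covered by countably many sets of the form
\[
  A=\{q\in O\colon(q,\psi_1(q)),\,(q,\psi_2(q))\in R\},
\]
where $O\subset\Omega$ is open and $\psi_1,\psi_2\colon O\to\wt M_2$ are smooth open embeddings with disjoint images. The set $E':=\psi_1^{-1}(E_2)\cup\psi_2^{-1}(E_2)$ is thin. If $q\in A\setminus E'$ and both $\psi_i(q)$ lie in $M_2^\circ$, then $\ol L_2(\psi_1(q))=\ol L_2(\psi_2(q))$ by Lemma~\ref{LemLimit}(1) and \eqref{EqLbar}, contradicting (i). By symmetry and Lemma~\ref{LemThin}(2), it therefore suffices to show that the closed subset $A\cap H$ of the hypersurface $H:=\psi_1^{-1}(\pa M_2)$ has empty interior in $H$.

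Suppose that $A$ contains a non-empty open subset $H'$ of $H$. By Lemma~\ref{LemLimit}(2), $G:=\psi_1(H')$ is an open subset of $\cU_2$ contained in $\ol{S_2}$, and no $\gamma_{2,\lambda}$ with $\lambda\in T$ has a reflection point in $G$. Having a reflection point in $G$ is an open condition on $\lambda$, so the same holds for $\lambda\in\ol T$. By \eqref{EqClos}, $L_2(p)=\{p\}$ for all $p\in G$.

By Lemma~\ref{LemThin}(1) we can pick $q\in H'\setminus E'$. Put $p=\psi_1(q)$ and $q'=\psi_2(q)\neq p$. Then $\pi(\Lambda_1^T(q))=\{p\}$, so Lemma~\ref{LemLimit}(2) shows that $q'\notin\pa M_2$. Now Lemma~\ref{LemLimit}(1) and \eqref{EqLbar} give $L_2(q')=\{p\}=L_2(p)$, contradicting (ii).
\end{proof}

By Lemma~\ref{LemSelect}, $R$ contains the graph of a local diffeomorphism $\psi\colon\Omega\to\wt M_2$. Its image is open in $\wt M_2$ and contained in $\ol{S_2}$, hence in $\ol{S_2}\cap M_2^\circ$. By Lemma~\ref{LemLimit}(1), for $q\in\Omega$ we have
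\begin{equation}
\label{EqPsi}
  \Lambda_1^T(q)=\Lambda_2^T(\psi(q)).
\end{equation}

\subsection{Conformal structure}
\label{SsConf}

Let $q\in\Omega$ and $\lambda\in\Lambda_1^T(q)$. By \eqref{EqPsi}, $\psi$ maps the part of $\gamma_{1,\lambda}$ near $q$ into $\gamma_{2,\lambda}$. So the quadratic form $\psi^*g_2$ vanishes on a non-empty open subset of the future null cone of $g_1$ at $q$. This cone is a connected analytic manifold, since $n\geq2$, and hence $\psi^*g_2$ vanishes on all of it. Thus $\psi^*g_2$ is a multiple of $g_1$, and the factor is positive because the signatures agree. This shows that $\psi$ is conformal.

We next extend $\psi$ across $F:=S_1\setminus\Omega$. Let $q_0\in F$ with $L_1(q_0)\neq\emptyset$. Take a ray chart $(O,W,\iota)$ at $q_0$ and an element of $\Lambda_1(q_0)$, with $O\subset S_1$ and $W\subset\pi^{-1}(\cU_1)$. By \eqref{EqClos}, $W\cap T$ is dense in $W$, and the geodesics in $\iota(W\cap T)$ miss $F$. Lemma~\ref{LemExt} extends $\psi$ to a neighborhood of $q_0$. These extensions agree on overlaps, because $\Omega$ is dense. At most one point of $S_1$ remains. A single point is missed by a dense set of null-geodesics, so a second application of Lemma~\ref{LemExt} removes it too.

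We have obtained a conformal local diffeomorphism
\[
  \psi\colon S_1\to\ol{S_2}\cap M_2^\circ.
\]
By (A) and (B), the identity \eqref{EqPsi} holds on all of $S_1$. The set $E:=E_1\cup\psi^{-1}(E_2)$ is thin, and \eqref{EqLbar} gives
\begin{equation}
\label{EqOffE}
  \ol L_1(q)=\ol L_2(\psi(q)),\qquad q\in S_1\setminus E.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmR}, parts (1) and (2)]
By \eqref{EqOffE} and (i), $\psi=\Psi$ on $S_1\setminus E$. In particular,
\begin{equation}
\label{EqExact}
  L_1(x)=L_2(\psi(x)),\qquad x\in S_1\setminus E.
\end{equation}
Let $q\in S_1$ be arbitrary, and work in a neighborhood of $q$ on which $\psi$ is a diffeomorphism. Near $q$, the future light cone of $q$ without its vertex is a hypersurface diffeomorphic to $\Sph^{n-1}\times(0,1)$, and $E$ is meager in it. By the Kuratowski--Ulam theorem \cite[Chapter~15]{Oxt}, for a dense set of null directions at $q$, the set $E$ is meager in the short null-geodesic segment $c$ issuing from $q$ in that direction.

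Suppose that such a $c$ continues as a broken null-geodesic to $p\in\cU_1$. By \eqref{EqExact}, $p\in L_2(x')$ for a residual set of points $x'$ of the null-geodesic segment $\psi(c)$. Corollary~\ref{CorSeg} shows that $\psi(c)$ continues to $p$ as well, so $p\in L_2(\psi(q))$. The points $p$ obtained in this way are dense in $L_1(q)$ by \eqref{EqChart}, and thus $\ol L_1(q)\subset\ol L_2(\psi(q))$. The same argument, applied to the local inverse of $\psi$, gives the opposite inclusion. By (i), $\psi(q)=\Psi(q)$. Hence the bijection $\Psi$ is a conformal local diffeomorphism, which proves (1).

Now \eqref{EqExact} holds for all $x\in S_1$. So whenever a null-geodesic segment $c\subset S_1$ continues to $p\in\cU_1$, the segment $\Psi(c)$ continues to $\Phi(p)$. Given $p_0\in\cV_1$, use a ray chart and a local section of $P_1$ to choose such segments $c_p$ depending smoothly on $p$ near $p_0$. By transversality, the continuation of $\Psi(c_p)$ meets $\pa M_2$ at exactly one point near $\Phi(p_0)$, and this point depends smoothly on $p$. Since $\Phi$ is continuous, this point is $\Phi(p)$. So $\Phi$ is smooth on $\cV_1$. We have $\Phi(\cV_1)=\cV_2$ by \eqref{EqData}, and the same argument applies to $\Phi^{-1}$. This proves (2).
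\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGen}]
In case (a), the open set $\psi(S_1)$ lies in $S_2$. Exchanging the two manifolds gives a conformal local diffeomorphism $\tilde\psi\colon S_2\to S_1$. By \eqref{EqOffE} and (i), the maps $\tilde\psi\circ\psi$ and $\psi\circ\tilde\psi$ equal the identity outside thin sets, hence everywhere.

In case (b), we claim that for $q\in\ol{S_j}\cap M_j^\circ$ and $p\in\cU_j$,
\[
  p\in L_j^\gen(q)\iff\text{there are $q_k\to q$ and $\lambda_k\in\Lambda_j^T(q_k)$ with $\pi(\lambda_k)\to p$.}
\]
If the right hand side holds, a subsequence of the $\lambda_k$ converges, and the corresponding rays converge to a generalized null-geodesic from $q$ to $p$. Conversely, such a generalized null-geodesic arrives with a spacelike or null contact element. Since $\cU^0=\cU_j$, this element is a limit of spacelike elements $\lambda_k\in T$. By continuous dependence, $q_k:=\gamma_{j,\lambda_k}(t(q))$ converges to $q$. This proves the claim.

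The claim and \eqref{EqPsi} give $L_1^\gen(q)=L_2^\gen(\psi(q))$ for all $q\in S_1$. By the injectivity of the $L_j^\gen$, the map $\psi$ is the bijection $S_1\to S_2$ determined by the data.
\end{proof}

\subsection{Time orientation}

It remains to prove part (3) of Theorem~\ref{ThmR}. By continuity it suffices to do so at points $q\in\Omega$. Let $q(r)$ be a future timelike curve with $q(0)=q$, and choose
\[
  \lambda(r)\in\Lambda_1^T(q(r))=\Lambda_2^T(\Psi(q(r)))
\]
smoothly in $r$. Put $p(r)=\pi(\lambda(r))$. The hyperplane $\lambda(0)$ is spacelike for both metrics. For each metric, all future timelike vectors tangent to the boundary lie on one side of it, and by hypothesis this side is the same for $g_1$ and $g_2$. Formula \eqref{EqVar} in $M_1$ shows that $\dot p(0)$ lies on this side. The same formula in $M_2$ then shows that the timelike vector $d\Psi(\dot q(0))$ has negative inner product with a future null vector. It is therefore future-directed, and Theorem~\ref{ThmR} is proved.

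%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
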